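\documentclass[preprint,prb,aps]{revtex4-2}
\usepackage{amsmath}
\numberwithin{equation}{section}
\begin{document}

\title{Reentrant N\'eel Order in a Bilayer of Spin-Gapped Heisenberg Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that coupling two identical spin-gapped Heisenberg planes can produce N\'eel order, which a stronger coupling then destroys. Millis and Monien predicted this reentrance from a Schwinger boson mean field theory, in which it occurs only at unphysical spins $S<1/2$. We consider an SU(2) model with nearest neighbor antiferromagnetic exchange: $K$ on columns of dimers in each square plane, $J_1$ on the other in-plane bonds, and $J_2$ between the planes. For any fixed $K/(S^2J_1)$ between 7 and 9.1 and all sufficiently large $S$, the ground state is a gapped singlet at small $J_2$, is ordered at intermediate $J_2$, and is again a gapped singlet at large $J_2$. Order first appears at $J_2$ of order $J_1$ and finally disappears at $J_2$ of order $S^2J_1$. The main new tool is an exact loop expansion for coupled spin-$S$ dimers, whose range of convergence overlaps the range of $K$ in which reflection positivity proves that the bilayer can order.
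\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the $T=0$ phase diagram of two coupled antiferromagnetic planes, each of which by itself has a spin gap. In their study of underdoped YBa$_2$Cu$_3$O$_{6+x}$, Millis and Monien \cite{MM} found this diagram to be reentrant: a moderate interplane exchange $J_2$ orders the planes, and a large one binds them into singlets. The prediction needs further study because (a) it rests on a mean field theory continued to $0.19<S<0.28$, (b) the same theory gives qualitatively wrong results for the bilayer at physical spins \cite{Gelfand}, and (c) it runs against the picture in which interplane exchange favors the spin gap. We show that reentrance is an exact property of a Heisenberg bilayer.

The uniform square lattice is ordered for every physical spin \cite{NP,KLS,Chadha}, so a parameter other than $S$ is needed to disorder one plane. We use the standard one, columnar dimerization \cite{columnar}. The Hamiltonian is
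\begin{equation}
H=\sum_{\langle i,j\rangle,a}J_{ij}\,\vec S_i^{(a)}\cdot\vec S_j^{(a)}
+J_2\sum_i\vec S_i^{(1)}\cdot\vec S_i^{(2)} .
\label{H}
\end{equation}
Here $a=1,2$ labels the planes. We take $J_{ij}=K$ on the bonds joining $(2x,y)$ to $(2x+1,y)$, which we call dimers, and $J_{ij}=J_1$ on the other nearest neighbor bonds. All couplings are antiferromagnetic, and $K=J_1$ is the model of Ref.~\cite{MM}. Each plane is a torus of $2\Lambda\times\Lambda$ sites, with $\Lambda\ge4$ even. The ground state is a unique singlet \cite{LM}. The sublattice magnetization $M$ is defined by
\begin{equation}
M^2=\liminf_{\Lambda\to\infty}\,{\cal N}^{-2}
\Big\langle\Big(\sum_i\epsilon_i\vec S_i\Big)^2\Big\rangle ,
\end{equation}
where the sum is over all ${\cal N}=4\Lambda^2$ spins and $\epsilon_i=\pm1$ is the sublattice sign. We call the model gapped if the gap to all excitations has a positive lower bound independent of $\Lambda$. A gapped model has $M=0$ (section III).

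We prove three statements.

(A) There is an absolute constant $S_0$ such that the gap is at least $K/80$ if $S\ge S_0$ and
\begin{equation}
K\ge7S^2(J_1+J_2/3),\qquad J_2\le2J_1 .
\label{A}
\end{equation}

(B) Uniformly for $K\ge S^2J_1$ and $K+J_2\le10S^2J_1$,
\begin{equation}
\frac{M^2}{S(S+1)}\ge1-\sqrt{\frac{K+J_2}{9.1\,S^2J_1}}
-0.31\sqrt{\frac{K}{S^2J_2}}-O(1/S).
\label{B}
\end{equation}

(C) There is an absolute constant $C_*$ such that, for every $S$, the model is gapped if $K+J_2\ge C_*S(S+1)J_1$.

Reentrance follows because $7<9.1$. Fix $\kappa=K/(S^2J_1)$ with $7<\kappa<9.1$. There are then positive constants $c_1,c_2$, depending only on $\kappa$, such that for all sufficiently large $S$ the bilayer is
\begin{equation}
\begin{array}{lll}
\mbox{gapped}&\mbox{for}&0\le J_2\le3(\kappa/7-1)J_1,\\
\mbox{N\'eel ordered}&\mbox{for}&c_1J_1\le J_2\le c_2S^2J_1,\\
\mbox{gapped}&\mbox{for}&J_2\ge C_*S(S+1)J_1 .
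\end{array}
\label{main}
\end{equation}

Earlier evidence for reentrance is approximate. Ng, Zhang and Ma \cite{Ng} solved the Schwinger boson equations again and found it for $0.13<S<0.2$. Zhang, Arlego and Lamas \cite{Zhang} found it by a similar method in a frustrated honeycomb bilayer. Series and Monte Carlo studies have treated the upper transition at general spin \cite{Gelfand,Ganesh}, where its scale $S(S+1)J_1$ was identified, and SU($N$) bilayers \cite{Kaul}. Rigorous work has established order in thicker stacks \cite{Parreira} and a gap at strong coupling \cite{Yarotsky}, most recently for $J_2\ge10J_1$ in the uniform $S=1/2$ bilayer \cite{Grover}. We know of no earlier proof that $J_2$ can order gapped planes. The difficulty is quantitative. General perturbation theory gives (A) with an unspecified constant in place of 7, whereas one needs a constant below 9.1. For comparison, dimer mean field theory gives 4.

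The paper has four further sections. In section II we construct the loop expansion and prove (A). In section III we bound the sublattice magnetization and prove (B). In section IV we prove (C). Section V discusses the phase diagram and what remains open, and does not depend on the derivations. Three appendices contain the longer estimates.

\section{Loop Expansion}

In this section energies are in units of $K$, and $n=2S$. For the two spins $\vec S_\pm$ of a dimer put $\vec L=\vec S_++\vec S_-$ and $\vec N=\vec S_+-\vec S_-$. A dimer is commonly approximated by a rotor \cite{rotor}, and we use an exact form of this correspondence. Its states are the polynomials of degree at most $n$ on the sphere $|\vec u|=1$, with
\begin{equation}
\vec L=-i\,\vec u\times\vec\nabla,\qquad \vec N=n\vec u+\vec\nabla ,
\label{rep}
\end{equation}
where $\vec\nabla$ is the tangential gradient (Appendix A). Up to a constant,
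\begin{equation}
H=\frac12\sum_r\vec L_r^{\,2}
+\frac14\sum_bJ_b\,(\vec L_r\pm\vec N_r)\cdot(\vec L_{r'}\pm\vec N_{r'}) .
\label{Hdimer}
\end{equation}
Here $r$ labels the dimers of both planes, $b$ is a bond between dimers $r$ and $r'$, and the signs specify which spins it joins.

Let $w_{rr'}$ be one quarter of the total exchange between $r$ and $r'$. Each dimer has two neighbors with $w=J_1/4$, two with $w=J_1/2$, and one with $w=J_2/2$. Equation~(\ref{A}) implies
\begin{equation}
W\equiv\sum_{r'}w_{rr'}\le\frac{6}{7n^2},\qquad
\sum_{r'}w_{rr'}^2\le\frac5{18}W^2 .
\label{W}
\end{equation}

Now give each dimer $n$ slots. A slot is empty or holds one of three colors $\alpha$, and a configuration stands for the monomial $\prod u^\alpha$ over the filled slots. If $d$ slots are filled, differentiating the monomial gives three rules.
\begin{enumerate}
\item $N^\alpha$ fills any one empty slot with color $\alpha$, or empties any one slot of color $\alpha$, with amplitude 1.
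\item $L^\gamma$ changes the color of any one filled slot from $\alpha$ to $\alpha'$, with amplitude $-i\varepsilon_{\gamma\alpha'\alpha}$.
\item $\vec L^2/2$ multiplies by $d(d+1)/2$, or empties any pair of slots of equal color with amplitude $-1$.
\end{enumerate}
Inserted in eq.~(\ref{Hdimer}), these rules define a finite non-Hermitian matrix $\tilde H$ on configurations. The map from configurations to polynomials is onto and intertwines $\tilde H$ with $H$. Every eigenvalue of $H$ is therefore an eigenvalue of $\tilde H$, with at least the same multiplicity.

We expand $Z={\rm Tr}\,e^{-\beta\tilde H}$ in all terms except $\sum_rd_r(d_r+1)/2$. Each term of the series is a history on the imaginary time circle. We call a maximal interval during which a slot is filled a \emph{line}. Lines are joined by pair emptyings and by the $NN$, $LN$ and $LL$ terms of eq.~(\ref{Hdimer}). A connected set of lines is a \emph{polymer} $X$, with total length $|X|$, number of lines $\ell(X)$, and occupation numbers $d^X_r(\tau)$.

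Let $d\mu(X)$ be the weight of $X$ taken alone. Because the diagonal term is quadratic in $d_r$, polymers interact only in pairs:
\begin{equation}
Z=\sum_{k\ge0}\frac1{k!}\int d\mu(X_1)\cdots d\mu(X_k)
\prod_{i<j}[1+\zeta(X_i,X_j)] .
\end{equation}
Here $1+\zeta(X,Y)$ vanishes if $X$ and $Y$ ever occupy the same slot simultaneously, and otherwise equals $\exp(-\sum_r\int d\tau\,d_r^Xd_r^Y)$. The construction is a quantum analogue of the random walk representation of classical spins \cite{BFS}. The weights $\mu$ may be complex, but $0\le1+\zeta\le1$.

We use the Koteck\'y--Preiss criterion \cite{KP} in the form proved by Ueltschi \cite{Ueltschi}. Suppose that $a(X)\ge0$ satisfies
\begin{equation}
\int d|\mu|(Y)\,|\zeta(X,Y)|\,e^{a(Y)}\le a(X)
\label{KP}
\end{equation}
for all $X$, and that $\int d|\mu|\,e^a$ is finite. Then $\ln Z$ is the usual sum over clusters of polymers connected by $\zeta\ne0$, and the absolute values of its terms add up to at most $\int d|\mu|\,e^a$.

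We shall verify eq.~(\ref{KP}) with $\mu$ replaced by the larger weight $\mu e^{\gamma|X|}$, taking
\begin{equation}
a(X)=0.13\,|X|+\ell(X)/n,\qquad \gamma=\tfrac17-0.13>\tfrac1{80}.
\end{equation}
Put $d\nu=e^{|X|/7+\ell(X)/n}\,d|\mu|$. Let $\rho=\int d\nu(X)\,d_r^X(\tau)$, and let $\rho'$ be the corresponding number of line beginnings per dimer and unit time. If two lines overlap in one slot, one of them begins inside the other. (For a line of $X$ that fills the whole circle, any point may serve as its beginning.) All $n$ slots are equivalent, so
\begin{equation}
\int d\nu(Y)\,|\zeta(X,Y)|\le(\rho+\rho'/n)\,|X|+(\rho/n)\,\ell(X).
\end{equation}
It therefore suffices to show that $\rho+\rho'/n\le0.13$.

We group the lines into \emph{visits}. A visit is either one line, filled and emptied by $\vec N$, or two lines filled by $\vec N$ and emptied as a pair. In both cases it has two ends at which $\vec N$ acts. For an upper bound we may drop the repulsion and the slot exclusion between different visits. Under $\nu$, a visit then decays at the rate $1-1/7=6/7$ while it fills one slot, and at the rate $3-2/7=19/7$ while it fills two. Summing over slots and integrating over the time of the pair emptying, we find that the visits whose ends are separated by $\tau$ have total weight
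\begin{equation}
g(\tau)=\Big[ne^{1/n}+\tfrac7{19}n(n-1)e^{2/n}\Big]e^{-6|\tau|/7}.
\label{g}
\end{equation}
If each visit is also weighted by its length, the result is at most $\hat g(\tau)=(|\tau|+14/19)\,g(\tau)$. By eq.~(\ref{W}),
\begin{equation}
x\equiv W\int d\tau\,g(\tau)\le\frac{14}{19}+O(1/n).
\label{x}
\end{equation}

The $NN$ events join visits end to end into \emph{strings}. A polymer with no $LN$ or $LL$ event is a single closed string of one color, or a line filling the circle. The latter has a weight that vanishes as $\beta\to\infty$. The closed strings contribute to $\rho$ at most
\begin{equation}
\rho_0=\frac32\sum_{k\ge2}(w^k)_{rr}\,(\hat g*g^{*(k-1)})(0).
\end{equation}
Here $k$ is the number of visits and $*$ is convolution in time. The factor $3$ counts colors, and the factor $1/2$ removes the two orientations. We have omitted strings that wind around the time circle. Since $x<1$ and $g$ decays exponentially, their sum vanishes as $\beta\to\infty$, uniformly in $\Lambda$.

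The graph of dimers is bipartite, so only even $k$ occur, and eq.~(\ref{W}) gives $(w^k)_{rr}\le\frac5{18}W^k$. Fourier transformation gives
\begin{equation}
W^k(\hat g*g^{*(k-1)})(0)=x^k\Big(\frac{12}{19}+\frac{k-1}{k}\Big)
\int\frac{dy}{2\pi}\frac1{(1+y^2)^k}.
\end{equation}
The integral decreases with $k$, and equals $1/4$, $5/32$ and $63/512$ for $k=2,4,6$. The coefficient of $x^k$ is thus less than $0.283$ for $k=2$ and less than $0.216$ for even $k\ge4$. Hence
\begin{equation}
\rho_0\le\frac5{12}\Big[0.283\,x^2+\frac{0.216\,x^4}{1-x^2}\Big]\le0.123+O(1/n).
\end{equation}
In Appendix A we show that all other polymers add $O(1/n)$ to $\rho$, and that $\rho'=O(1)$. The criterion therefore holds for all $\Lambda$ when $n$ exceeds an absolute constant and $\beta$ is large.

We now extract the gap, holding $n$ and $\Lambda$ fixed. The absolute sum over clusters is at most $\int d\nu=O(\beta)$, even when a cluster of total length $l$ is given the extra factor $e^{\gamma l}$. A cluster covers either one arc of the time circle or the whole circle. Those of the first kind are just the clusters on the infinite time axis with duration less than $\beta$, and contribute $\beta$ times their sum per unit time. Those of the second kind have $l\ge\beta$, as do the longer clusters on the infinite axis. Thus, for some $E$ independent of $\beta$,
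\begin{equation}
\ln Z=-\beta E+O(\beta e^{-\gamma\beta}).
\end{equation}
The Laplace transform of $Ze^{\beta E}-1$ then has no pole with real part greater than $-\gamma$. Since $Z$ is a finite sum of exponentials, $E$ is a simple eigenvalue of $\tilde H$, and every other eigenvalue has real part at least ${\rm Re}\,E+\gamma$.

It remains to check that $E$ belongs to the spectrum of $H$. Multiply all $J_b$ by $t\in[0,1]$. The estimates continue to hold, so $E(t)$ is continuous. The lowest eigenvalue of $H$ is also continuous, and either equals $E(t)$ or is at least a distance $\gamma$ from it. The two coincide at $t=0$, and hence at $t=1$. This proves (A).

\section{Sublattice Magnetization}

We use the ground state infrared bound \cite{DLS,NP,KLS}. In this section $i$ runs over both planes, and $J_{ij}$ includes $J_2$. Put $m_i=\epsilon_iS_i^z$, and for real $h_i$ let $E(h)$ be the lowest eigenvalue of
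\begin{equation}
H+\sum_{\langle i,j\rangle}J_{ij}\Big[\tfrac12(h_i-h_j)^2-(h_i-h_j)(m_i-m_j)\Big].
\end{equation}
Consider a mirror plane of $H$ that contains no sites and cuts only antiferromagnetic bonds joining mirror images. The reflection inequality of Ref.~\cite{KLS} states that $E(h)\ge[E(h^l)+E(h^r)]/2$, where $h^l$ and $h^r$ are the symmetric extensions of the two halves of $h$.

Every bond of eq.~(\ref{H}) is cut by such a plane. Choose a minimizer of $E(h)$ with the fewest bonds on which $h_i\ne h_j$. If there were any such bond, reflection through it would give a minimizer with fewer. Therefore
\begin{equation}
E(h)\ge E(0).
\label{GD}
\end{equation}

Every spin has the same total exchange $J_0=K+3J_1+J_2$. Let $f$ be a real normalized eigenvector of the matrix $J_{ij}$, with eigenvalue $\lambda$. Let $p_s$ be the spectral weight of $O=\sum_if_im_i$ at excitation energy $\omega_s$. Expanding eq.~(\ref{GD}) to second order in $h\propto f$ gives, for $\lambda<J_0$,
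\begin{equation}
2\sum_s\frac{p_s}{\omega_s}\le\frac1{J_0-\lambda}.
\end{equation}
The double commutator $\langle[O,[H,O]]\rangle$ gives
\begin{equation}
2\sum_sp_s\omega_s=-\frac23\sum_{\langle i,j\rangle}J_{ij}(f_i+f_j)^2
\langle\vec S_i\cdot\vec S_j\rangle\le\frac23S(S+1)(J_0+\lambda).
\label{fsum}
\end{equation}
For constant $f$, eq.~(\ref{fsum}) shows that a gap keeps $\langle O^2\rangle$ bounded, and so implies $M=0$. For the other eigenvectors, the Schwarz inequality gives
\begin{equation}
\langle O^2\rangle\le\Big[\frac{S(S+1)}6\,\frac{J_0+\lambda}{J_0-\lambda}\Big]^{1/2}.
\end{equation}

The sum of $\langle O^2\rangle$ over all eigenvectors is ${\cal N}S(S+1)/3$. Isolating the constant one and letting $\Lambda\to\infty$, we obtain
\begin{equation}
M^2\ge S(S+1)-I\sqrt{\tfrac32S(S+1)},\qquad
I=\frac14\sum_{\pm\pm}\int\frac{d^2k}{(2\pi)^2}
\sqrt{\frac{J_0+\lambda}{J_0-\lambda}} .
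\label{MI}
\end{equation}
The four bands are
\begin{equation}
\lambda=2J_1\cos k_y\pm|K+J_1e^{ik_x}|\pm J_2 .
\label{bands}
\end{equation}
The only singularity of the integrand is of order $1/|k|$, so the finite sums converge to the integral.

The band $(+,+)$ is the acoustic branch of Ref.~\cite{MM}, and $(+,-)$ is the optic branch. The other two describe motion within a dimer. In Appendix B we bound the four bands in that order and find
\begin{equation}
4I\le0.765\sqrt{\frac{2J_0(K+J_1)}{KJ_1}}+\sqrt{\frac{K+3J_1}{J_2}}
+\sqrt{\frac{J_2+3J_1}{K}}+\sqrt{\frac{3J_1}{K}} .
\label{I}
\end{equation}
In the range specified in (B) the last two terms are $O(1)$, and the first is $0.765\sqrt{2(K+J_2)/J_1}+O(1)$. Substitution in eq.~(\ref{MI}) gives eq.~(\ref{B}), because $16/(3\times0.765^2)>9.1$ and $\sqrt{3/32}<0.31$.

\section{Strong Coupling Analysis}

At $J_1=0$ the model separates into rings of four spins, with couplings alternating between $K$ and $J_2$. We need a bound on the gap of one ring that is uniform in $S$ and in $J_2/K$.

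Equation~(\ref{GD}) holds for a single ring. The choice $h_i=\epsilon_i/4$ gives
\begin{equation}
H_{\rm ring}-\tfrac12(K+J_2)S^z_{\rm tot}+\tfrac14(K+J_2)\ge E_0 .
\end{equation}
Every multiplet of nonzero spin has a member with $S^z_{\rm tot}=1$, and so lies at least $(K+J_2)/4$ above the ground state. In Appendix C we show that excited singlets lie at least $\max(K,J_2)/128$ above it. The ring therefore has a unique ground state and a gap
\begin{equation}
\Delta_{\rm ring}\ge(K+J_2)/256 .
\end{equation}

We now use Theorem 1 of Ref.~\cite{Yarotsky}, in the following special case. Take identical uncoupled sites on a periodic square lattice, each with a unique ground state and a gap of at least 1. A translation invariant nearest neighbor perturbation leaves the model gapped if its norm per site is below a positive constant. This constant does not depend on the dimension of the site Hilbert space.

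The rings form a $\Lambda\times\Lambda$ lattice with six $J_1$ bonds per ring, so the perturbation has norm at most $6S(S+1)J_1$ per ring. Dividing $H$ by $(K+J_2)/256$ and applying the theorem proves (C).

\section{Conclusion}

We have determined the main features of the $T=0$ phase diagram of two coupled dimerized planes at large spin. A single plane is gapped for $K\ge7S^2J_1$, but for any fixed $K/(S^2J_1)$ between 7 and 9.1 a suitable $J_2$ orders a pair of such planes. For example, if $K=7.5\,S^2J_1$ and $S$ is large, the bilayer is gapped for $J_2\le J_1/5$, ordered for $200J_1\le J_2\le S^2J_1/2$, and gapped for $J_2\ge C_*S(S+1)J_1$. Throughout the window, the smallest $J_2$ giving order is bounded above and below by constants times $J_1$, and the largest by constants times $S^2J_1$. For $K\ge C_*S(S+1)J_1$ no value of $J_2$ gives order, so the reentrant region ends, as it does in the diagram of Ref.~\cite{MM}.

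The proof supports the explanation proposed by Millis and Monien. At $J_2=0$ the acoustic and optic branches coincide and contribute equally to the bound on the zero point fluctuations. For $J_2\gg J_1$ the optic contribution becomes negligible. The bound is then halved, and the range of $K$ over which it proves order grows by a factor of four, from $K<(9.1/4)S^2J_1$ to $K<9.1\,S^2J_1$. The acoustic contribution grows with $K+J_2$, so $J_2$ begins to oppose order only when it is comparable to $K$.

Reentrant order also occurs with spins $1/2$, at the cost of a large coordination number. Replace each spin by $2S$ spins $1/2$, and each bond by $(2S)^2$ bonds of the same strength. The ground state is unique and has positive amplitudes after the Marshall sign is removed \cite{LM}. It is therefore symmetric within each group of $2S$ spins and coincides with the ground state of eq.~(\ref{H}), so order appears and disappears at the same values of $J_2$.

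Several questions remain. We have not evaluated $S_0$ or $C_*$, and our estimates would give very large values. The three ranges in eq.~(\ref{main}) do not meet, so we have shown that there are at least two transitions, not that there are exactly two. We obtain no critical exponents and no results for the nuclear relaxation rates considered in Ref.~\cite{MM}. Finally, the model has no mobile holes. It does show that, in a spin-only model, interplane exchange can destroy a spin gap instead of promoting one.

\appendix

\section{Details of the Loop Expansion}

We first verify eq.~(\ref{rep}). By rules 1 and 2, $\vec L$ and $\vec N$ preserve the polynomials of degree at most $n$, a space of dimension $(n+1)^2$. Direct calculation gives
\begin{equation}
[N^\alpha,N^{\alpha'}]=i\varepsilon_{\alpha\alpha'\gamma}L^\gamma,\qquad
\vec L\cdot\vec N=0,\qquad \vec L^2+\vec N^2=n(n+2),
\end{equation}
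and $\vec N$ is a vector under $\vec L$. Hence $(\vec L\pm\vec N)/2$ are commuting spins of magnitude $S$. The dimension shows that the representation occurs exactly once.

We next bound the polymers that contain $LN$ or $LL$ events, which we call \emph{links}. Removing the links leaves a collection of strings. A string is open or closed, and we count a line filling the circle as closed. Each end of an open string belongs to an $LN$ link, whose operator $\vec L$ acts on a line in a neighboring dimer.

The links cut the strings into segments of constant color. A link touches at most four segment ends, so there are at most two segments per link. For given colors a link has amplitude at most $w_{rr'}$ in absolute value. We may therefore omit the colors and give each link the weight $9w_{rr'}$.

Put $\eta=9Wn=O(1/n)$. Let $\nu_s$ be the weight of an uncolored string. It is the product of the visit weights of section II and the factors $w$ for the $NN$ events, multiplied by $\eta^2$ if the string is open. Under $\nu_s$, the densities of occupied slots, line beginnings and string ends are bounded by geometric series in $x$. Closed strings give $O(W^2n^4)$, open strings give $O(\eta^2n^2)$, and lines filling the circle give $O(ne^{-6\beta/7})$. For large $\beta$ all three densities are thus at most a constant $C$, independent of $n$ and $\Lambda$. Because eq.~(\ref{x}) leaves a fixed margin below 1, this remains true when $\nu_s(Y)$ is multiplied by $e^{\delta_0(|Y|+\ell(Y))}$, for a small fixed $\delta_0>0$.

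To estimate $\rho$, take the string containing the marked point as the root, and choose a tree of links connecting all the strings of the polymer $X$. We first sum over the links not in the tree, using $d_r\le n$. The $LL$ links give a factor of at most
\begin{equation}
\exp\Big(\frac92\sum_{r,r'}w_{rr'}\int d\tau\,d_r^Xd_{r'}^X\Big)\le e^{\eta|X|/2}.
\end{equation}
An $LN$ link at a given string end gives at most $9\sum_{r'}w_{rr'}d_{r'}^X\le\eta$, a factor already included in $\nu_s$. After this step we drop the slot exclusion.

A link of the tree joining strings $Y$ and $Y'$ then has the total weight
\begin{equation}
T(Y,Y')=9\sum_{r,r'}w_{rr'}\int d\tau\,d_r^Yd_{r'}^{Y'}
+\frac9\eta\Big[\sum_{{\rm ends}\,(r,\tau)\,{\rm of}\,Y}\ \sum_{r'}
w_{rr'}d_{r'}^{Y'}(\tau)+(Y\leftrightarrow Y')\Big].
\end{equation}
Put $b(Y)=\delta(|Y|+1)$. If $\delta+\eta/2\le\delta_0$, the density bounds give
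\begin{equation}
\int d\nu_s(Y')\,e^{\eta|Y'|/2+b(Y')}\,T(Y,Y')\le9WC|Y|+\frac{C}{n}(2+|Y|).
\end{equation}
For large $n$ the right side is at most $b(Y)$ if we choose $\delta=3C/n$. Induction on the depth of the tree now shows that the trees growing from $Y$, including the trivial one, have total weight at most $e^{b(Y)}$.

A polymer containing a link falls into at least one of three classes.
\begin{enumerate}
\item It contains more than one string. The root $Y$ then carries a factor of at most $e^{\eta|Y|/2}(e^{b(Y)}-1)$.
\item It is one closed string with at least one $LL$ link. The factor is at most $e^{\eta|Y|/2}-1$.
\item It is one open string. Its ends must attach to its own lines, so one factor $\eta$ may be replaced by $9W\ell(Y)$. The factor is at most $e^{\eta|Y|/2}\ell(Y)/n$.
\end{enumerate}
Each factor is at most a constant times $n^{-1}e^{\delta_0(|Y|+\ell(Y))}$. Polymers with links therefore contribute $O(1/n)$ to $\rho$. The same argument with a marked line beginning gives $\rho'=O(1)$.

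\section{Estimate of the Zone Integral}

Put $\phi=|K+J_1e^{ik_x}|$, so that $K-J_1\le\phi\le K+J_1$. The ratio $(J_0+\lambda)/(J_0-\lambda)$ is then at most $(K+3J_1)/J_2$, $(J_2+3J_1)/K$ and $3J_1/K$ on the bands $(+,-)$, $(-,+)$ and $(-,-)$ of eq.~(\ref{bands}). This gives the last three terms of eq.~(\ref{I}).

On the band $(+,+)$ we use $J_0+\lambda\le2J_0$ and $(K+J_1)^2-\phi^2=2KJ_1(1-\cos k_x)$. The latter implies
\begin{equation}
J_0-\lambda\ge\frac{KJ_1}{K+J_1}\,e_k,\qquad e_k=(1-\cos k_x)+2(1-\cos k_y).
\end{equation}
Let $F(t)=\int\frac{dk}{2\pi}e^{-t(1-\cos k)}$. The Schwarz inequality and a change of variable give
\begin{equation}
\int\frac{d^2k}{(2\pi)^2}\,e_k^{-1/2}=\int_0^\infty\frac{dt}{\sqrt{\pi t}}F(t)F(2t)
\le2^{-1/4}\int\frac{d^2k}{(2\pi)^2}(2-\cos k_x-\cos k_y)^{-1/2}.
\end{equation}
We expand the last integrand in powers of $\cos k_x+\cos k_y$ and use the identities of Clausen and Gauss. The right side becomes
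\begin{equation}
2^{-3/4}\,{}_3F_2\big(\tfrac14,\tfrac12,\tfrac34;1,1;1\big)
=\frac{2^{-3/4}\,\pi}{[\Gamma(5/8)\Gamma(7/8)]^2}<0.765 .
\end{equation}

\section{Singlet Gap of the Four-Spin Ring}

Let $P=\max(K,J_2)$ and $R=\min(K,J_2)$. We may assume $R>0$, by continuity. Apply eq.~(\ref{rep}) to the two bonds of strength $P$, orienting them so that the other two bonds give $(R/2)(\vec L\cdot\vec L'-\vec N\cdot\vec N')$. The singlets are the polynomials of degree at most $n$ in $z=(1+\vec u\cdot\vec u')/2$. On them $\vec L'=-\vec L$, and up to a constant
\begin{equation}
H_{\rm ring}=-z(1-z)(P-Rz)\,\partial_z^2
-\big[P(1-2z)+Rz+(2n-1)Rz(1-z)\big]\partial_z-Rn^2z .
\label{ode}
\end{equation}
Again up to a constant, this is
\begin{equation}
H_{\rm ring}\,z^k=\big[Pk^2+R(n-k)^2+(P-R)k\big]z^k-Pk^2z^{k-1}-R(n-k)^2z^{k+1}.
\label{tri}
\end{equation}

Suppose first that $P\le2R$. Without the term $(P-R)k$, eq.~(\ref{tri}) is minus the generator of a birth and death chain with rates $B_k=R(n-k)^2$ and $D_k=Pk^2$. Subtract the eigenvalue equations of the chain at $k$ and $k+1$, choosing the $k$ where the increment of the eigenfunction is largest in modulus. This gives the standard bound on its gap,
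\begin{equation}
\min_{0\le k<n}(B_k-B_{k+1}+D_{k+1}-D_k)\ge2nR .
\end{equation}
The omitted term is diagonal and varies by at most $nR$. The singlet gap is therefore at least $nR\ge P/2$.

Now suppose that $P\ge2R$. By the Perron--Frobenius theorem the ground state $\psi(z)$ has positive coefficients and degree $n$. We show by Stieltjes' argument \cite{Szego} that its zeros $z_j$ are real. A nonreal zero $z$ is simple, and eq.~(\ref{ode}) gives
\begin{equation}
\sum_{z_j\ne z}\frac2{z-z_j}+\frac1z+\frac1{z-1}-\frac{2n+1}{z-P/R}=0 .
\end{equation}
In the variable $y(z)=1/(z-P/R)$ this reads
\begin{equation}
\sum_{y_j\ne y}\frac2{y-y_j}+\frac1{y-y(0)}+\frac1{y-y(1)}+\frac1y=0 .
\end{equation}
For the zero with the largest positive ${\rm Im}\,y$, no term has positive imaginary part and the last has negative imaginary part. This is impossible, so all zeros are real, and hence negative. In particular $\psi'/\psi$ is positive and decreasing on $[0,1]$.

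Write an excited singlet as $\psi\varphi$, and put $p=\psi^2(P-Rz)^{-2n-2}$. Integrating eq.~(\ref{ode}) by parts gives $\int_0^1p\varphi\,dz=0$ and the excitation energy
\begin{equation}
\omega=\frac{\int_0^1z(1-z)(P-Rz)\,p\,\varphi'^2\,dz}{\int_0^1p\,\varphi^2\,dz}.
\label{omega}
\end{equation}
The logarithmic derivative $q=p'/p=2\psi'/\psi+(2n+2)R/(P-Rz)$ is positive. Since $P\ge2R$, it satisfies $q(z')\le2q(z)$ for $z'\ge z$. We claim that
\begin{equation}
\min\Big(\int_0^zp,\ \int_z^1p\Big)\le4\sqrt{z(1-z)}\;p(z).
\label{cheeger}
\end{equation}
For $z\le1/2$ this holds because $p$ increases. For $z>1/2$ and $(1-z)q(z)\le1/2$, we have $p\le e\,p(z)$ on $[z,1]$, so $\int_z^1p\le e(1-z)p(z)$. In the remaining case we use $q\ge q(z)/2$ on $[0,z]$, which gives $\int_0^zp\le2p(z)/q(z)\le4(1-z)p(z)$.

We finish with Cheeger's argument \cite{Cheeger}. Let $z_0$ be the median of $p$, and put $\chi=\varphi-\varphi(z_0)$. Integrating by parts on each side of $z_0$ and using eq.~(\ref{cheeger}),
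\begin{equation}
\int_0^1p\chi^2\le8\int_0^1\sqrt{z(1-z)}\,p\,|\chi\varphi'| .
\end{equation}
The Schwarz inequality then gives $\int p\varphi^2\le\int p\chi^2\le64\int z(1-z)p\varphi'^2$. Since $P-Rz\ge P/2$, eq.~(\ref{omega}) yields $\omega\ge P/128$.

\end{document}
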